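\documentclass[reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{prob}{Problem}

\newcommand{\N}{\mathbb{N}}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\cont}{2^{\aleph_0}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\pp}{pp}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}
\title{The cardinals that satisfy Halin's end degree conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Halin conjectured that every end of degree $\kappa$ contains $\kappa$ disjoint rays with a connected ray graph. This is known to hold for some cardinals and to fail for others. We characterise, in ZFC, the cardinals for which it holds. In particular, it fails for every singular $\kappa\leq\cont$ of uncountable cofinality.
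\end{abstract}

\maketitle

\section{Introduction}

\subsection{Halin's end degree conjecture}

Two rays in a graph are \emph{equivalent} if infinitely many disjoint paths join them. The equivalence classes are the \emph{ends} of the graph, and the \emph{degree} of an end is the largest size of a set of disjoint rays in it. Given a set $\cR$ of disjoint rays, a graph $H$ on $\cR$ is a \emph{ray graph} if there is a set of independent paths, each meeting $\bigcup\cR$ exactly in its endvertices, that contains infinitely many disjoint $R$--$S$ paths for every edge $RS$ of $H$.

Seeking to extend his grid theorem \cite{Halin65} beyond ends of countable degree, Halin \cite[Conjecture~6.1]{Halin00} conjectured the following for all $\kappa$.
\begin{quote}
$\HC(\kappa)$: Every end of degree $\kappa$ contains $\kappa$ disjoint rays with a connected ray graph.
\end{quote}
Geschke, Kurkofka, Melcher and Pitz \cite{GKMP} discovered that the truth of $\HC(\kappa)$ depends on $\kappa$, and decided all its instances under the generalised continuum hypothesis (GCH). We characterise the cardinals satisfying $\HC(\kappa)$ without any such assumption. The answer involves a weak form of the $\Delta$-system lemma.
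\begin{quote}
$\Delta(\kappa,\nu)$: For every family $(A_i)_{i<\kappa}$ of countable sets there are a set $I\subseteq\kappa$ of size $\nu$ and a countable set $X$ such that the sets $A_i\setminus X$ with $i\in I$ are pairwise disjoint.
\end{quote}

\begin{theorem}\label{thm_main}
Let $\kappa$ be an uncountable cardinal.
\begin{enumerate}
\item If $\kappa$ is regular, then $\HC(\kappa)$ holds if and only if $\Delta(\kappa,\kappa)$ holds.
\item If $\cf\kappa=\omega$, then $\HC(\kappa)$ holds if and only if $\Delta(\kappa,\nu)$ holds for all $\nu<\kappa$.
\item If $\omega<\cf\kappa<\kappa$, then $\HC(\kappa)$ holds if and only if $\HC(\cf\kappa)$ holds and $\lambda^{\aleph_0}<\kappa$ for all $\lambda<\kappa$.
\end{enumerate}
\end{theorem}

The main step is to find out which degrees force a \emph{$\nu$-star of rays}, that is, a set of disjoint rays with ray graph $K_{1,\nu}$. The trees in the next statement are defined in Section~\ref{sec_trees}.

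\begin{theorem}\label{thm_stars}
Let $\nu$ be a regular uncountable cardinal and $\kappa\geq\nu$. The following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Every end of degree $\kappa$ contains a $\nu$-star of rays.
\item There is no special $\nu$-thin tree of size $\kappa$.
\item $\Delta(\kappa,\nu)$ holds.
\end{enumerate}
\end{theorem}

\subsection{An arithmetic characterisation}

Let $u(\lambda)$ be the least size of a collection of countable subsets of $\lambda$ such that every countable subset of $\lambda$ is included in one of them. Let $\varphi$ be the least cardinal with $\varphi=\aleph_\varphi$. The first two cases of Theorem~\ref{thm_main} then take the following form.

\begin{theorem}\label{thm_arith}
Let $\kappa$ be an uncountable cardinal that is regular or has countable cofinality, and suppose that $\kappa>\cont$ or $\kappa<\varphi$. Then $\HC(\kappa)$ holds if and only if $\kappa\neq\aleph_1$ and $u(\lambda)<\kappa$ for all $\lambda<\kappa$.
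\end{theorem}

For example, $\HC(\aleph_{\omega+2})$ is equivalent to $u(\aleph_\omega)=\aleph_{\omega+1}$, and $\HC(\aleph_{\omega+\omega})$ is equivalent to $u(\aleph_\omega)<\aleph_{\omega+\omega}$. If $\cont<\varphi$, then every instance of Halin's conjecture can be read off from the functions $u(\lambda)$ and $\lambda^{\aleph_0}$. For $\varphi\leq\kappa\leq\cont$, Theorem~\ref{thm_main} still applies, but we do not know whether its conditions can be expressed in terms of $u$.

We can also say exactly how much of GCH is needed for the answer found in \cite{GKMP}. Shelah's Strong Hypothesis (SSH) is a consequence of GCH that places no bound on the continuum; see Section~\ref{sec_arith}.

\begin{theorem}\label{thm_ssh}
The following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For uncountable $\kappa$, the statement $\HC(\kappa)$ fails precisely when $\cf\kappa=\mu^+$ for a cardinal $\mu$ of cofinality $\omega$.
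\item SSH holds and $\cont<\aleph_{\omega_2}$.
\end{enumerate}
\end{theorem}

\subsection{Relation to earlier work}

It is shown in \cite{GKMP} that $\HC(\aleph_n)$ holds for $2\leq n\leq\omega$, that $\HC(\kappa)$ fails whenever $\cf\kappa=\mu^+$ with $\cf\mu=\omega$, and that under GCH there are no other failures. It is also shown there that further failures, for instance at $\aleph_{\omega+2}$, are consistent relative to large cardinals. Fernandes \cite{Fernandes} proved $\HC(\kappa)$ in ZFC for a proper class of cardinals, and related failures of the conjecture to failures of the singular cardinal hypothesis. Above the continuum, Theorem~\ref{thm_arith} overlaps with these two papers. The variant of the conjecture in which the paths need not be independent is proved in \cite{Connected}.

Two things are new here. The first is that \emph{every} failure of $\Delta(\kappa,\nu)$ can be turned into an end without a $\nu$-star of rays, so that necessary and sufficient conditions meet. The second is an obstruction at singular cardinals up to the continuum. It shows that adding Cohen reals suffices to refute $\HC(\aleph_{\omega_2})$, although $\HC(\aleph_2)$ is a theorem of ZFC.

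Our method resembles a step in Pitz's proof of Halin's normal spanning tree conjecture \cite{Pitz}. There, a subtree of a normal tree order is closed up in $\omega_1$ steps until it has finite adhesion. The closure can become too large in only two ways: in a single step, which yields a bipartite obstruction, or gradually, which yields an Aronszajn tree \cite[Lemma~3.7]{Pitz}. We run a closure of the same length on an arbitrary family of countable sets. Both kinds of growth may now occur, the first one repeatedly, and we record all of it in one order tree. Finite adhesion in a graph built on this tree then rules out large stars of rays.

Several ingredients are taken from \cite{GKMP}: Lemma~\ref{lem_centre}, a greedy argument of length $\omega_1$ (applied there to combs), the replacement of the nodes of a tree by rays, the use of scales, and the passage between $\cf\kappa$ and $\kappa$. The use of antichains to obtain finite adhesion goes back to Diestel and Leader \cite{DL}. We prove all of these in the form in which we need them.

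\subsection{Organisation of this paper}

Section~\ref{sec_prelim} introduces combs, thin trees and thin families. In Section~\ref{sec_decomp} we decompose a counterexample to $\Delta(\kappa,\nu)$ and build a thin tree from the pieces. Theorem~\ref{thm_stars} follows in Section~\ref{sec_stars} and Theorem~\ref{thm_main} in Section~\ref{sec_main}. Theorems~\ref{thm_arith} and~\ref{thm_ssh} are proved in Section~\ref{sec_arith}, the only section that relies on pcf theory.

\section{Preliminaries}\label{sec_prelim}

Our graph-theoretic terminology is that of \cite{Diestel}. Paths are \emph{independent} if none contains an inner vertex of another. Note that $\Delta(\kappa,\nu)$ is preserved when $\kappa$ is increased or $\nu$ is decreased.

\subsection{Combs and stars of rays}

Let $\varepsilon$ be an end of $G$ and $X\subseteq V(G)$. An \emph{$\varepsilon$-comb attached to $X$} consists of a ray $S\in\varepsilon$ avoiding $X$, its \emph{spine}, and infinitely many disjoint $S$--$X$ paths. The endvertices of these paths in $X$ are its \emph{teeth}. Deleting the teeth leaves the \emph{interior} of the comb, which is countable and connected. Combs are \emph{internally disjoint} if their interiors are pairwise disjoint. Thus a $\nu$-star of rays in $\varepsilon$ with centre $R$ amounts to $\nu$ internally disjoint $\varepsilon$-combs attached to $V(R)$.

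\begin{lemma}[cf.\ \cite{GKMP}]\label{lem_centre}
Let $\cC$ be an uncountable set of internally disjoint $\varepsilon$-combs attached to a countable set $X$. Then there is a ray $R\in\varepsilon$ such that all but countably many members of $\cC$ are combs attached to $V(R)$. In particular, $\varepsilon$ contains a $|\cC|$-star of rays.
\end{lemma}

\begin{proof}
Let $Y$ consist of the vertices that are teeth of uncountably many combs in $\cC$. Only countably many combs have a tooth outside $Y$, so $Y$ is infinite.

Let $x,y\in Y$, and let $F$ be a finite set of vertices other than $x$ and $y$. Each of $x$ and $y$ is a tooth of a comb whose interior avoids $F$. The spines of these combs are equivalent, so $G-F$ contains an $x$--$y$ path. Hence any path ending in $Y$ can be extended to end in any prescribed vertex of $Y$ that it has not yet visited. Doing this along an enumeration of $Y$ produces a ray $R$ containing $Y$.

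All but countably many combs in $\cC$ have their teeth in $Y$ and their interior disjoint from $R$. These are attached to $V(R)$, and any one of them shows that $R\in\varepsilon$.
\end{proof}

\begin{remark}\label{rem_prune}
Let $Z\subseteq V(G)$, and for $j<\theta$ let $\cC_j$ be a set of $\kappa_j$ internally disjoint combs, where $\kappa_j>\aleph_0+|Z|+\sum_{i<j}\kappa_i$. Delete from each $\cC_j$ the combs whose interior meets $Z$ or a comb from some $\cC_i$ with $i<j$. Then $\kappa_j$ combs remain in $\cC_j$, and the interiors of all remaining combs avoid $Z$ and each other.
\end{remark}

\subsection{Special trees and thin trees}\label{sec_trees}

By a \emph{tree} we mean a partial order $T$ with a least element, the \emph{root}, in which the nodes below any given node are well-ordered. Distinct nodes may have the same set of nodes strictly below them. The tree is \emph{special} if some map $f\colon T\to\N$ is injective on every chain. All chains of a special tree are countable, so each of its countable subsets lies in a countable down-closed set.

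\begin{defn}[Thin trees]
For a down-closed set $X\subseteq T$, let $\partial X$ be the set of minimal nodes of $T\setminus X$. The tree $T$ is \emph{$\nu$-thin} if $|\partial X|<\nu$ for every countable down-closed $X\subseteq T$.
\end{defn}

Both properties pass to non-empty down-closed subsets. In ZFC there is a \emph{special Aronszajn tree}, that is, a special tree of size $\aleph_1$ with countable levels \cite[Chapter~9]{Jech}. It is $\aleph_1$-thin, because $\partial X$ meets only countably many levels when $X$ is countable.

\subsection{Thin families}

A family $(B_i)_{i\in I}$ of countable subsets of a set $U$ is a \emph{$\nu$-thin family on $U$} if every countable set includes $B_i$ for fewer than $\nu$ indices $i$. Its \emph{size} is $|I|$.

\begin{lemma}\label{lem_thinfamily}
Let $\nu\leq\kappa$ be uncountable cardinals.
\begin{enumerate}
\item If there is a $\nu$-thin family of size $\kappa$ on a set $U$ with $|U|<\nu$, then $\Delta(\kappa,\nu)$ fails.
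\item If $\cont\leq\lambda<\kappa\leq\lambda^{\aleph_0}$, then $\Delta(\kappa,\lambda^+)$ fails.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $\nu$ members of the family were pairwise disjoint outside a countable set $X$, then all but at most $|U|$ of them would be subsets of $X$.

(2) Any $\kappa$ distinct countable subsets of $\lambda$ form a $\lambda^+$-thin family, as a countable set has at most $\cont$ subsets. Now apply (1).
\end{proof}

\section{Decomposing families of countable sets into thin families}\label{sec_decomp}

\subsection{Statement of the result}

Throughout this section, $\nu$ is a fixed regular uncountable cardinal and $\kappa\geq\nu$. Our goal is the following lemma.

\begin{lemma}[Tree lemma]\label{lem_tree}
If $\Delta(\kappa,\nu)$ fails, then there is a special $\nu$-thin tree of size $\kappa$.
\end{lemma}

\subsection{A closure lemma}

We first split a counterexample into $\omega_1$ layers, each of which leaves a thin trace on the union of the earlier ones.

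\begin{lemma}\label{lem_closure}
Let $(A_i)_{i<\kappa}$ be a counterexample to $\Delta(\kappa,\nu)$. Then $\kappa$ is the union of disjoint sets $I_\alpha$, $\alpha<\omega_1$, such that for
\[
U_\alpha=\bigcup\{A_i\colon i\in I_\beta,\ \beta<\alpha\}
\]
each of the families $(A_i\cap U_\alpha)_{i\in I_\alpha}$ is $\nu$-thin.
\end{lemma}

\begin{proof}
Recursively, use Zorn's lemma to choose a maximal set $I_\alpha\subseteq\kappa\setminus\bigcup_{\beta<\alpha}I_\beta$ such that the sets $A_i\setminus U_\alpha$ with $i\in I_\alpha$ are pairwise disjoint. If some $i<\kappa$ were never chosen, then by maximality $A_i$ would meet $U_{\alpha+1}\setminus U_\alpha$ for every $\alpha<\omega_1$. This is impossible, as $A_i$ is countable.

Suppose that a countable set $X$ includes $A_i\cap U_\alpha$ for $\nu$ indices $i\in I_\alpha$. For these indices the sets $A_i\setminus X\subseteq A_i\setminus U_\alpha$ are pairwise disjoint, contrary to the choice of the family.
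\end{proof}

\subsection{Building thin trees}

Call a cardinal $\lambda$ \emph{attainable} if some special $\nu$-thin tree has at least $\lambda$ nodes. The next two lemmas match the two ways in which the sets $U_\alpha$ can grow.

\begin{lemma}\label{lem_sums}
The cardinal $\aleph_1$ is attainable, and so is every sum of at most $\aleph_1$ attainable cardinals.
\end{lemma}

\begin{proof}
A special Aronszajn tree $S$ proves the first assertion. For the second, let $T_s$, $s\in S$, be special $\nu$-thin trees, disjoint from each other and from $S$. Form a tree $T$ on $S\cup\bigcup_s T_s$ by making the root of $T_s$ a new successor of $s$. Every chain of $T$ lies in $S\cup T_s$ for some $s$, so $T$ is special.

If $X\subseteq T$ is countable and down-closed, then $\partial X$ is the union of $\partial(X\cap S)$, taken in $S$, and of the sets $\partial(X\cap T_s)$, taken in $T_s$, for $s\in X\cap S$. This is a countable union of sets of size less than $\nu$. Hence $T$ is $\nu$-thin.
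\end{proof}

\begin{lemma}\label{lem_tops}
If $(B_i)_{i\in I}$ is a $\nu$-thin family on $U$ and $|U|$ is attainable, then $|I|$ is attainable.
\end{lemma}

\begin{proof}
We may assume that $U\subseteq T$ for a special $\nu$-thin tree $T$ with root $r$. Let $T^*$ be the set of non-empty finite sequences of nodes of $T$, and put
\[
(s_0,\dots,s_m)\leq(t_0,\dots,t_n)\quad\text{if}\quad m\leq n,\ \ s_k=t_k\text{ for all }k<m,\ \text{ and }s_m\leq t_m.
\]
This is a tree: it arises from $T$ by placing a copy of $T$ above every node, and repeating this $\omega$ times. For $i\in I$ choose a sequence $b_i\colon\N\to T$ with range $B_i\cup\{r\}$. Its non-empty finite initial segments form a chain in $T^*$. Add a new maximal node $i$ above precisely the down-closure of this chain. Let $T'$ be the resulting tree on $T^*\sqcup I$.

Let $f$ witness that $T$ is special. Label $(t_0,\dots,t_n)$ by $(n,f(t_n))$, and give all nodes in $I$ one further label. These countably many labels witness that $T'$ is special.

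Now let $X\subseteq T'$ be countable and down-closed. Suppose that $(t_0,\dots,t_n)\in\partial X$. Then $\sigma=(t_0,\dots,t_{n-1})$ is empty or belongs to $X$, which leaves countably many possibilities for $\sigma$. Moreover, $t_n\in\partial X_\sigma$ for the countable down-closed subset $X_\sigma=\{t\colon\sigma^\frown t\in X\}$ of $T$. Hence $|\partial X\cap T^*|<\nu$.

If $i\in\partial X\cap I$, then all non-empty finite initial segments of $b_i$ belong to $X$. So $B_i$ is included in the countable set of all entries of sequences in $X\cap T^*$. Since the family is $\nu$-thin, $|\partial X\cap I|<\nu$. Thus $T'$ is $\nu$-thin.
\end{proof}

\subsection{Proof of Lemma~\ref{lem_tree}}

\begin{proof}
Take the sets $I_\alpha$ and $U_\alpha$ from Lemma~\ref{lem_closure}. We show by induction that every $|I_\alpha|$ is attainable. We have $|U_\alpha|\leq\aleph_0+\sum_{\beta<\alpha}|I_\beta|$, so $|U_\alpha|$ is attainable by the induction hypothesis and Lemma~\ref{lem_sums}. Then $|I_\alpha|$ is attainable by Lemma~\ref{lem_tops}.

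By Lemma~\ref{lem_sums} again, $\kappa=\sum_{\alpha<\omega_1}|I_\alpha|$ is attainable. In a tree witnessing this, the down-closure of any $\kappa$ nodes is as required.
\end{proof}

\section{From finite adhesion to ends without large stars}\label{sec_stars}

\subsection{The graph of a special tree}

Let $T$ be an infinite special tree with root $r$. Fix a map $f\colon T\to\N$ that is injective on chains and has $f(r)=0$. For $t\neq r$ and $n\in\N$, the nodes $s<t$ with $f(s)\leq n$ form a finite non-empty chain. Let $p_n(t)$ be its largest element.

\begin{defn}
The graph $G(T)$ has vertex set $T\times\N$. It has an edge from $(t,n)$ to $(t,n+1)$ for all $t$ and $n$, and an edge from $(t,n)$ to $(p_n(t),n)$ whenever $t\neq r$. We write $R_t$ for the ray on $\{t\}\times\N$.
\end{defn}

This is a variant of the ray inflations from \cite{GKMP}. Iterating $p_n$ leads from any node to the root in finitely many steps, so each of the disjoint sets $T\times\{n\}$ is connected. Therefore all the rays $R_t$ belong to one end, and this end has degree $|T|$.

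\begin{lemma}[Finite adhesion]\label{lem_adhesion}
Let $X\subseteq T$ be non-empty and down-closed. Then every component of $G(T)-((X\cup\partial X)\times\N)$ has only finitely many neighbours in $X\times\N$. Hence every connected subgraph with infinitely many neighbours in $X\times\N$ meets $(X\cup\partial X)\times\N$.
\end{lemma}

\begin{proof}
Every node outside $X\cup\partial X$ lies strictly above a unique node of $\partial X$, and adjacent vertices of $G(T)$ have comparable first coordinates. So for each component $D$ there is $v\in\partial X$ such that $t>v$ for all $(t,n)\in D$.

As $X$ is down-closed, a neighbour of $(t,n)\in D$ in $X\times\N$ must be $(p_n(t),n)$, and then $p_n(t)<v<t$. The definition of $p_n(t)$ now gives $f(v)>n$ and $p_n(t)=p_n(v)$. So this neighbour belongs to the finite set $\{(p_n(v),n)\colon n<f(v)\}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm_stars}}

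We state one implication separately for later use.

\begin{lemma}\label{lem_deltastar}
If $\nu$ is uncountable and $\Delta(\kappa,\nu)$ holds, then every end $\varepsilon$ of degree at least $\kappa$ contains a $\nu$-star of rays.
\end{lemma}

\begin{proof}
Fix $R\in\varepsilon$ and disjoint rays $R_i\in\varepsilon$ for $i<\kappa$. For each $i$ choose infinitely many disjoint $R_i$--$R$ paths, and let $A_i$ be the countable set of vertices on $R_i$ and on these paths. Take $I$ and $X$ as in $\Delta(\kappa,\nu)$. We may assume that $V(R)\subseteq X$.

For all but countably many $i\in I$, the ray $R_i$ avoids $X$. Stopping its paths at their first vertex in $X$ gives an $\varepsilon$-comb attached to $X$ with interior in $A_i\setminus X$. These combs are internally disjoint, so Lemma~\ref{lem_centre} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_stars}]
Lemma~\ref{lem_tree} gives (ii)$\Rightarrow$(iii), and Lemma~\ref{lem_deltastar} gives (iii)$\Rightarrow$(i).

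For (i)$\Rightarrow$(ii), let $T$ be a special $\nu$-thin tree of size $\kappa$. Then $G(T)$ has an end of degree $\kappa$. Given any ray $R$ in $G(T)$, choose a countable down-closed $X\subseteq T$ with $V(R)\subseteq X\times\N$. By Lemma~\ref{lem_adhesion}, the interior of every comb attached to $V(R)$ meets $(X\cup\partial X)\times\N$. This set has size less than $\nu$, so $R$ is not the centre of a $\nu$-star of rays.
\end{proof}

\section{From stars of rays to connected ray graphs}\label{sec_main}

\subsection{Regular degrees and degrees of countable cofinality}

If $\nu$ is regular and uncountable, then a connected graph with all degrees less than $\nu$ has fewer than $\nu$ vertices. So for such $\nu\leq\kappa$, a connected ray graph of size $\kappa$ yields a $\nu$-star of rays. By Theorem~\ref{thm_stars},
\begin{equation}\label{eq_necessary}
\HC(\kappa)\text{ implies }\Delta(\kappa,\nu)\text{ for all regular uncountable }\nu\leq\kappa.\tag{$*$}
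\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm_main}(1) and (2)]
Both forward implications follow from \eqref{eq_necessary}, and the backward implication in (1) follows from Lemma~\ref{lem_deltastar}.

For the backward implication in (2), let $\varepsilon$ be an end of degree $\kappa$, and let $\kappa_0<\kappa_1<\cdots$ be uncountable cardinals with supremum $\kappa$. By Lemma~\ref{lem_deltastar}, the end $\varepsilon$ contains a $\kappa_n$-star of rays for each $n$. Let $X$ be the countable set of all vertices on their centres. Remark~\ref{rem_prune} with $Z=X$ leaves $\kappa$ internally disjoint $\varepsilon$-combs attached to $X$. By Lemma~\ref{lem_centre}, the end $\varepsilon$ contains a $\kappa$-star of rays.
\end{proof}

\subsection{Two obstructions for singular degrees}

For the rest of this section, $\kappa$ is singular and $\theta=\cf\kappa$ is uncountable. We first extract from a connected ray graph the features that our counterexamples will lack.

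\begin{lemma}\label{lem_branches}
If $G$ has a connected ray graph of size $\kappa$, then there are a ray $R\subseteq G$ and a set $\cB$ of disjoint connected subgraphs of $G-R$ such that
\begin{enumerate}[label=\textup{(B\arabic*)}]
\item\label{B1} every $B\in\cB$ has size less than $\kappa$, but $\bigcup\cB$ has size $\kappa$,
\item\label{B2} every $B\in\cB$ has infinitely many neighbours on $R$, and
\item\label{B3} every uncountable $B\in\cB$ contains uncountably many disjoint rays that are equivalent in $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a rooted graph-theoretic spanning tree of the ray graph. As $\theta>\omega$, for some $n\in\N$ its first $n$ levels form a subtree $F$ of size $\kappa$. For each edge of $F$ fix infinitely many disjoint paths between its two rays, taken from the independent set of paths that witnesses the ray graph. Let $F_S$ denote the subtree of $F$ formed by $S$ and its descendants. Choose $R\in F$ as far from the root as possible with $|F_R|=\kappa$.

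For each child $S$ of $R$, let $B_S$ be the union of the rays in $F_S$, the paths fixed for the edges of $F_S$, and the paths fixed for $SR$ without their endvertices on $R$. The graphs $B_S$ are connected, and they are disjoint by the independence of the paths. We have $|B_S|=|F_S|\cdot\aleph_0$, and the rays in $F_S$ are equivalent in $B_S$. So the graphs $B_S$ satisfy \ref{B1}--\ref{B3}.
\end{proof}

By \ref{B1}, any fewer than $\theta$ members of $\cB$ have a union of size less than $\kappa$. In the next two proofs, $(\kappa_j)_{j<\theta}$ is an increasing sequence of infinite cardinals with supremum $\kappa$.

\begin{lemma}\label{lem_continuum}
If $\kappa\leq\cont$, then $\HC(\kappa)$ fails.
\end{lemma}

\begin{proof}
For $j<\theta$ choose a set $E_j$ of $\kappa_j$ infinite $0$--$1$ sequences. Define disjoint graphs $K_j$ as follows. Start with a countable set $W_j$ of vertices $w_{j,s}$, one for each finite $0$--$1$ sequence $s$. For every $b\in E_j$ add a new ray $R_{j,b}$, and join its $n$th vertex to $w_{j,b\restriction n}$ for all $n$.

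We claim that every set of disjoint rays that are equivalent in $K_j$ is countable. All but countably many of them avoid $W_j$, and so are tails of distinct rays $R_{j,b}$. It therefore suffices to show that $R_{j,b}$ and $R_{j,b'}$ are inequivalent in $K_j$ whenever $b\restriction n\neq b'\restriction n$ for some $n$. Delete the finitely many vertices $w_{j,s}$ with $s$ of length less than $n$. Label each remaining $w_{j,s}$ by $s\restriction n$, and each vertex of a ray $R_{j,c}$ by $c\restriction n$. Adjacent vertices have the same label, which proves the claim.

Obtain $G$ from the union of all $K_j$ by adding a new ray $Q=q_0q_1\dots$ and joining $w_{j,s}$ to $q_n$ whenever $s$ has length $n$. Then $|G|=\kappa$, and every $R_{j,b}$ is equivalent to $Q$. So the end of $Q$ has degree $\kappa$.

Suppose that $R$ and $\cB$ are as in Lemma~\ref{lem_branches}, and let $J$ be the countable set of all $j$ such that $R$ meets $K_j$. Every member of $\cB$ meets $Q$ or lies in a single $K_j$. Only countably many members meet $Q$, so their union has size less than $\kappa$. The members lying in some $K_j$ with $j\in J$ have a union of size at most $\sum_{j\in J}\kappa_j<\kappa$.

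Any other $B\in\cB$ lies in some $K_j$ that avoids $R$. By \ref{B2} it has a neighbour outside $K_j$, so it meets $W_j$. Hence there are at most $\theta$ such $B$. Each is countable, by \ref{B3} and the claim. Altogether $|\bigcup\cB|<\kappa$, contradicting \ref{B1}.
\end{proof}

\begin{lemma}\label{lem_lift}
If $\HC(\theta)$ fails, then so does $\HC(\kappa)$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm_stars} there is a special $\theta$-thin tree $T=\{t_j\colon j<\theta\}$. Give each $t_j$ a set of $\kappa_j$ new successors. The resulting tree $T^+$ is special, and $G(T^+)$ has an end of degree $\kappa$.

Suppose that $R$ and $\cB$ are as in Lemma~\ref{lem_branches}. Choose a countable down-closed $X\subseteq T^+$ with $V(R)\subseteq X\times\N$, and put $Y=\partial X\cap T$ and $L=\partial X\setminus T$. Then $|Y|<\theta$ because $T$ is $\theta$-thin. Every node in $L$ is a new successor of a node in $X$, so $|L|<\kappa$.

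Fewer than $\theta$ members of $\cB$ meet $(X\cup Y)\times\N$, so their union has size less than $\kappa$. Any other $B\in\cB$ meets $R_\ell$ for some $\ell\in L$, by \ref{B2} and Lemma~\ref{lem_adhesion}. All neighbours of $R_\ell$ lie in $X\times\N$, and hence $B\subseteq R_\ell$. So these members all lie in $L\times\N$. Again $|\bigcup\cB|<\kappa$, contradicting \ref{B1}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm_main}(3)}

\begin{proof}
Suppose first that $\HC(\kappa)$ holds. Then $\HC(\theta)$ holds by Lemma~\ref{lem_lift}, and $\cont<\kappa$ by Lemma~\ref{lem_continuum}. If $\lambda^{\aleph_0}\geq\kappa$ for some $\lambda<\kappa$, then we may assume that $\lambda\geq\cont$, and Lemma~\ref{lem_thinfamily}(2) contradicts \eqref{eq_necessary}.

Conversely, suppose that $\HC(\theta)$ holds and that $\lambda^{\aleph_0}<\kappa$ for all $\lambda<\kappa$. Then $\Delta(\theta,\theta)$ holds by \eqref{eq_necessary}. Let $\varepsilon$ be an end of degree $\kappa$. For $j<\theta$ choose cardinals $\kappa_j=(\lambda_j^{\aleph_0})^+<\kappa$ with supremum $\kappa$, where $\lambda_j\geq\theta+\sum_{i<j}\kappa_i$. The classical $\Delta$-system lemma \cite{ER} says that among any $(\lambda^{\aleph_0})^+$ countable sets, for $\lambda$ infinite, there are $(\lambda^{\aleph_0})^+$ whose pairwise intersections all coincide. So $\Delta(\kappa_j,\kappa_j)$ holds, and $\varepsilon$ contains a $\kappa_j$-star of rays by Lemma~\ref{lem_deltastar}. As $\kappa_j$ is regular and exceeds $\cont$, there is a set $\cC_j$ of $\kappa_j$ combs of this star that all have the same set $X_j$ of teeth.

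Fix $R\in\varepsilon$. No finite set separates $X_j$ from $R$, so there is an infinite set $\cP_j$ of disjoint, possibly trivial, $X_j$--$R$ paths. Let $A_j=X_j\cup V(\bigcup\cP_j)$. By $\Delta(\theta,\theta)$ there are a set $J\subseteq\theta$ of size $\theta$ and a countable set of vertices $X\supseteq V(R)$ such that the sets $A_j\setminus X$ with $j\in J$ are disjoint. By Remark~\ref{rem_prune} we may assume that the interiors of all combs in $\bigcup_j\cC_j$ avoid each other and the set $Z=X\cup\bigcup_jA_j$.

Suppose that $X_j\cap X$ is infinite for $\theta$ many $j\in J$. For these $j$, keep in each comb of $\cC_j$ only the spine and the paths that end in $X$. This gives $\kappa$ internally disjoint $\varepsilon$-combs attached to $X$, and Lemma~\ref{lem_centre} yields a $\kappa$-star of rays.

So we may assume that $X_j\cap X$ is finite for all $j\in J$. For $j\in J$, take the infinitely many paths in $\cP_j$ that start outside $X$, and stop them at their first vertex in $X$. Let $Y_j=\{y_0,y_1,\dots\}\subseteq X_j\setminus X$ be the set of their starting vertices. Remove distinct combs $C_0,C_1,\dots$ from $\cC_j$, and join $y_n$ to $y_{n+1}$ by a path through the interior of $C_n$. The result is a ray $S_j$ with $V(S_j)\cap Z=Y_j$. It contains infinitely many teeth of every comb in $\cC_j$, so $S_j\in\varepsilon$.

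Together with the shortened paths, $S_j$ forms an $\varepsilon$-comb $D_j$ attached to $X$. Its interior lies in the union of $A_j\setminus X$ and the interiors of the combs removed from $\cC_j$. Hence the interiors of the $D_j$ avoid each other and the interiors of all combs that remain in $\bigcup_j\cC_j$.

By Lemma~\ref{lem_centre} there is a ray $S\in\varepsilon$ such that, after countably many indices are deleted from $J$, every $D_j$ with $j\in J$ is attached to $V(S)$. For $j\in J$, discard from $\cC_j$ the countably many combs whose interior meets $S$. In the others, keep only the spine and the paths ending in $Y_j$, so that they are attached to $V(S_j)$. These combs and the $D_j$ witness a ray graph in which $S$ is adjacent to every $S_j$ with $j\in J$, and $S_j$ is adjacent to $\kappa_j$ spines. This ray graph is connected and has size $\kappa$.
\end{proof}

\section{An arithmetic characterisation}\label{sec_arith}

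\subsection{Covering numbers and pseudopowers}

The function $u$ is monotone. For uncountable $\lambda$ we have $\lambda\leq u(\lambda)$ and $\lambda^{\aleph_0}=u(\lambda)\cdot\cont$.

\begin{lemma}\label{lem_cover}
If $\kappa>\aleph_1$ is regular and $u(\lambda)<\kappa$ for all $\lambda<\kappa$, then $\Delta(\kappa,\kappa)$ holds.
\end{lemma}

\begin{proof}
Otherwise, apply Lemma~\ref{lem_closure} with $\nu=\kappa$. If $|U_\alpha|<\kappa$, then there are fewer than $\kappa$ countable sets such that every $A_i\cap U_\alpha$ lies in one of them. Each serves fewer than $\kappa$ indices $i\in I_\alpha$, so $|I_\alpha|<\kappa$. By induction, all $U_\alpha$ and $I_\alpha$ have size less than $\kappa$. But the regular cardinal $\kappa>\aleph_1$ is not the union of $\aleph_1$ such sets.
\end{proof}

Let $\mathsf S$ be the class of uncountable cardinals of cofinality $\omega$. For $\mu\in\mathsf S$, the \emph{pseudopower} $\pp(\mu)$ is the supremum of the cofinalities of the linear orders $\prod a/D$. Here $a$ ranges over the countable sets of uncountable regular cardinals that are cofinal in $\mu$, and $D$ over the ultrafilters on $a$ that contain no set bounded in $\mu$. Always $\pp(\mu)\geq\mu^+$. Shelah's Strong Hypothesis asserts that the pseudopower of every singular cardinal is its successor. We use three results of Shelah.
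\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} If $\mu\in\mathsf S$ and $\mu<\aleph_\mu$, then $\pp(\mu)$ is the least size of a collection of subsets of $\mu$, each of size less than $\mu$, such that every countable subset of $\mu$ lies in one of them \cite[IX, 3.7]{Shelah}.
\item\label{P2} If $\mu',\mu\in\mathsf S$ and $\mu'<\mu\leq\pp(\mu')$, then $\pp(\mu)\leq\pp(\mu')$ \cite[II, 2.3]{Shelah}.
\item\label{P3} SSH holds if and only if $\pp(\mu)=\mu^+$ for all $\mu\in\mathsf S$. It implies that $u(\lambda)=\lambda^+$ for $\lambda\in\mathsf S$, and that $u(\lambda)=\lambda$ when $\cf\lambda>\omega$; see \cite{Shelah,Skeptics}.
\end{enumerate}
The next two lemmas are standard pcf arguments.

\begin{lemma}\label{lem_scales}
Let $\mu\in\mathsf S$.
\begin{enumerate}
\item For every infinite cardinal $\pi<\pp(\mu)$ there is an $\aleph_1$-thin family of size $\pi$ on $\mu$.
\item If $\kappa$ is a successor cardinal with $\mu<\kappa\leq\pp(\mu)$, then $\Delta(\kappa,\kappa)$ fails.
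\end{enumerate}
\end{lemma}

\begin{proof}
(1) Choose $a$ and $D$ with $\cf(\prod a/D)>\pi$. For each ordinal $\beta\leq\pi$ of cofinality $\omega_1$ fix a cofinal set $C_\beta\subseteq\beta$ of order type $\omega_1$. We choose $f_\alpha\in\prod a$ for $\alpha<\pi$ recursively. For each such $\beta>\alpha$, let $g_{\beta,\alpha}\in\prod a$ be the pointwise supremum of the countably many $f_\gamma$ with $\gamma\in C_\beta\cap\alpha$. Choose $f_\alpha$ strictly above, modulo $D$, all these $g_{\beta,\alpha}$ and all earlier $f_\gamma$. This is possible, as there are at most $\pi$ such functions.

We claim that the ranges of the $f_\alpha$ form an $\aleph_1$-thin family. If not, some countable set $X$ includes the range of $f_\alpha$ for all $\alpha$ in a set $Y$ of order type $\omega_1$. Let $\beta=\sup Y$. For each $\rho\in a$, the sets $X\cap g_{\beta,\alpha}(\rho)$ increase with $\alpha<\beta$. Since $X$ and $a$ are countable, there is $\alpha\in Y$ after which none of them changes. Pick $\gamma\in C_\beta$ above $\alpha$. Then
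\[
g_{\beta,\alpha}<_Df_\alpha<_Df_\gamma\leq g_{\beta,\gamma+1}.
\]
So for some $\rho\in a$, the ordinal $f_\alpha(\rho)\in X$ lies in $g_{\beta,\gamma+1}(\rho)\setminus g_{\beta,\alpha}(\rho)$, a contradiction.

(2) By Lemma~\ref{lem_thinfamily}(1) it suffices to find a $\kappa$-thin family of size $\kappa$ on $\mu$. If $\kappa<\pp(\mu)$, use (1). Otherwise, as $\kappa$ is a successor, some $\prod a/D$ has an increasing cofinal sequence $(f_\alpha)_{\alpha<\kappa}$. For countable $X\subseteq\mu$, the function $\rho\mapsto\sup(X\cap\rho)$ lies in $\prod a$ and bounds every $f_\alpha$ with range in $X$. So the ranges of the $f_\alpha$ form a $\kappa$-thin family.
\end{proof}

\begin{lemma}\label{lem_upp}
Let $\aleph_0<\lambda<\varphi$. Then $u(\lambda)=\lambda+\sup\{\pp(\mu)\colon\mu\in\mathsf S,\ \mu\leq\lambda\}$. If also $u(\lambda)<\varphi$, then $u(u(\lambda))=u(\lambda)$.
\end{lemma}

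\begin{proof}
By \ref{P1} we have $\pp(\mu)\leq u(\mu)$, which gives `$\geq$'. For `$\leq$' use induction on $\lambda$, and put $\sigma=\sup_{\lambda'<\lambda}u(\lambda')$. If $\cf\lambda>\omega$, then countable subsets of $\lambda$ are bounded, so $u(\lambda)\leq\lambda+\sigma$. If $\lambda\in\mathsf S$, then $u(\lambda)\leq\pp(\lambda)+\sigma$ by \ref{P1}.

Now let $\rho=u(\lambda)<\varphi$. Then $\cf\rho>\omega$. Indeed, otherwise a collection witnessing $u(\lambda)$ splits into countably many smaller ones. Each of these fails to cover some countable set, and the union of those sets is not covered at all. So every $\mu\in\mathsf S$ with $\lambda<\mu\leq\rho$ is less than $\rho$, and hence less than $\pp(\mu')$ for some $\mu'\leq\lambda$ in $\mathsf S$. By \ref{P2}, $\pp(\mu)\leq\rho$. The first assertion, applied to $\rho$, gives $u(\rho)=\rho$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm_arith} and~\ref{thm_ssh}}

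\begin{proof}[Proof of Theorem~\ref{thm_arith}]
We check the conditions of Theorem~\ref{thm_main}. A special Aronszajn tree refutes $\Delta(\aleph_1,\aleph_1)$ by Theorem~\ref{thm_stars}, so let $\kappa>\aleph_1$.

Suppose that $u(\lambda)<\kappa$ for all $\lambda<\kappa$. If $\kappa$ is regular, apply Lemma~\ref{lem_cover}. If $\cf\kappa=\omega$, consider any uncountable $\lambda<\kappa$. Put $\rho=\lambda^{\aleph_0}$ if $\kappa>\cont$, and $\rho=u(\lambda)$ otherwise. Then $\lambda\leq\rho<\kappa$ and $u(\rho)=\rho$, in the second case by Lemma~\ref{lem_upp}. Lemma~\ref{lem_cover} gives $\Delta(\rho^+,\rho^+)$, and hence $\Delta(\kappa,\lambda)$.

Conversely, suppose that $\lambda<\kappa\leq u(\lambda)$. If $\kappa>\cont$, then we may assume that $\lambda\geq\cont$, and $\Delta(\kappa,\lambda^+)$ fails by Lemma~\ref{lem_thinfamily}(2). So let $\kappa<\varphi$. By Lemma~\ref{lem_upp}, the cardinals $\pp(\mu)$ with $\mu\leq\lambda$ in $\mathsf S$ have supremum at least $\kappa$. If $\kappa$ is regular, then it is a successor, because uncountable regular limit cardinals are at least $\varphi$. So $\Delta(\kappa,\kappa)$ fails by Lemma~\ref{lem_scales}(2). If $\cf\kappa=\omega$, then countably many families from Lemma~\ref{lem_scales}(1) combine to an $\aleph_1$-thin family of size $\kappa$ on $\lambda$. So $\Delta(\kappa,\lambda^+)$ fails by Lemma~\ref{lem_thinfamily}(1).
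\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_ssh}]
If SSH fails, then $\pp(\mu)\geq\mu^{++}$ for some $\mu\in\mathsf S$ by \ref{P3}, so $\HC(\mu^{++})$ fails by Lemma~\ref{lem_scales}(2) and \eqref{eq_necessary}. If $\cont\geq\aleph_{\omega_2}$, then $\HC(\aleph_{\omega_2})$ fails by Lemma~\ref{lem_continuum}. Thus (i) implies (ii).

Now assume (ii). We go through the cases of Theorem~\ref{thm_main}. The statement $\Delta(\kappa,\kappa)$ fails for $\kappa=\aleph_1$ and, by Lemma~\ref{lem_scales}(2), for $\kappa=\mu^+$ with $\mu\in\mathsf S$. It holds for all other regular uncountable $\kappa$, by \ref{P3} and Lemma~\ref{lem_cover}. This proves (i) for regular $\kappa$. In particular, $\Delta(\nu^{++},\nu^{++})$ holds for all infinite $\nu$, so $\HC(\kappa)$ holds whenever $\cf\kappa=\omega$.

Finally, let $\omega<\cf\kappa<\kappa$. If $\cf\kappa=\omega_1$, then $\HC(\kappa)$ fails by Lemma~\ref{lem_lift}. Otherwise $\kappa\geq\aleph_{\omega_2}>\cont$, so $\lambda^{\aleph_0}\leq\lambda^+\cdot\cont<\kappa$ for all infinite $\lambda<\kappa$. Hence $\HC(\kappa)$ is equivalent to $\HC(\cf\kappa)$, as required.
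\end{proof}

\section{Further problems on ray graphs}

\begin{prob}
Does the equivalence in Theorem~\ref{thm_arith} also hold when $\varphi\leq\kappa\leq\cont$?
\end{prob}

For successor cardinals and cardinals of countable cofinality, our proof would give this if \ref{P1} held for all $\mu\in\mathsf S$. Whether it does is an instance of Shelah's `cov versus pp' problem.

Theorem~\ref{thm_main} concerns all ends of a given degree at once. One may also ask about a single end.

\begin{prob}
Is there a characterisation, in terms of decompositions of finite adhesion, of the ends of degree $\kappa$ that contain $\kappa$ disjoint rays with a connected ray graph?
\end{prob}

\begin{thebibliography}{99}

\bibitem{Connected}
\emph{Connected ray graphs for all ends}.
Preprint, arXiv:2612.06618, 2026.

\bibitem{Diestel}
R.~Diestel.
\emph{Graph Theory}.
Springer, 5th edition, 2017.

\bibitem{DL}
R.~Diestel and I.~Leader.
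Normal spanning trees, Aronszajn trees and excluded minors.
\emph{Journal of the London Mathematical Society}, 63:16--32, 2001.

\bibitem{ER}
P.~Erd\H{o}s and R.~Rado.
Intersection theorems for systems of sets.
\emph{Journal of the London Mathematical Society}, 35:85--90, 1960.

\bibitem{Fernandes}
G.~Fernandes.
Remarks on Halin's end-degree conjecture.
arXiv preprint, 2025.

\bibitem{GKMP}
S.~Geschke, J.~Kurkofka, R.~Melcher, and M.~Pitz.
Halin's end degree conjecture.
\emph{Israel Journal of Mathematics}, 253:617--645, 2023.

\bibitem{Halin65}
R.~Halin.
\"Uber die Maximalzahl fremder unendlicher Wege in Graphen.
\emph{Mathematische Nachrichten}, 30:63--85, 1965.

\bibitem{Halin00}
R.~Halin.
Miscellaneous problems on infinite graphs.
\emph{Journal of Graph Theory}, 35(2):128--151, 2000.

\bibitem{Jech}
T.~Jech.
\emph{Set Theory}.
Springer, third millennium edition, 2003.

\bibitem{Pitz}
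M.~Pitz.
Proof of Halin's normal spanning tree conjecture.
\emph{Israel Journal of Mathematics}, 246:353--370, 2021. arXiv:2005.02833.

\bibitem{Skeptics}
S.~Shelah.
Cardinal arithmetic for skeptics.
\emph{Bulletin of the American Mathematical Society}, 26:197--210, 1992.

\bibitem{Shelah}
S.~Shelah.
\emph{Cardinal Arithmetic}.
Oxford Logic Guides 29, Oxford University Press, 1994.

\end{thebibliography}

\end{document}
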